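\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\baselinestretch}{1.2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\AM}{\mathrm{AM}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\nA}[1]{\|#1\|_{A\otimes A}}
\newcommand{\nB}[1]{\|#1\|_{B\otimes B}}

\title{The amenability constant of the Fourier algebra:\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
V.\ Runde proved that the amenability constant of the Fourier algebra of a
locally compact group $G$ is at most the supremum of the degrees of the
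irreducible representations of $G$, and that it equals one precisely for abelian
$G$. We give a short proof of both statements that needs no operator spaces and
no structure theory of groups or von Neumann algebras.
\end{abstract}

\section*{Introduction}

B.\ E.\ Johnson discovered that the Fourier algebra $A(G)$ of a compact group $G$
can fail to be amenable (\cite{Joh2}). It is now known that, for a locally compact
group $G$, the algebra $A(G)$ is amenable exactly when $G$ is \emph{almost abelian},
that is, has an abelian subgroup of finite index (\cite{LLW}, \cite{FR1}).

There is also a quantitative theory. Write $\hat G$ for the set of classes of
irreducible unitary representations of $G$, write $\deg(\pi)$ for the dimension of
$\pi$, and put $\deg(G):=\sup\{\deg(\pi):\pi\in\hat G\}$. For finite $G$, Johnson
found that the amenability constant $\AM_{A(G)}$ is
$|G|^{-1}\sum_{\pi\in\hat G}\deg(\pi)^3$. In \cite{Run}, Runde extended two
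consequences of this formula to every locally compact group:
\begin{itemize}
\item $\AM_{A(G)}\le\deg(G)$;
\item $\AM_{A(G)}=1$ if and only if $G$ is abelian.
\end{itemize}

Runde's proof of the first statement starts from Ruan's theorem on the operator
amenability of $A(G)$ (\cite{Rua}). It then compares the Banach space and operator
space projective tensor products by means of the type decomposition of the group
von Neumann algebra, Smith's lemma, and an estimate of Losert. His proof of the
second statement uses the description of norm one idempotents in
Fourier--Stieltjes algebras (\cite{IS}). Choi and Ghandehari have since sharpened
the upper bound for discrete groups with the help of the Plancherel transform
(\cite{CG}), but we know of no other proof of it for general $G$.

In this note we prove both statements directly. The first rests on one
observation: the kernels $\langle\pi(x)\xi,\pi(y)\xi\rangle$, with $\pi$
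finite-dimensional and $\xi$ a unit vector, form a convex semigroup whose
projective tensor norms are bounded by $\deg(G)$. Averaging over this semigroup
produces the approximate diagonal. The second statement reduces to the
parallelogram law.

Several ingredients have precedents. Translation invariant functions on
$G\times G$ underlie Johnson's treatment of compact groups (\cite{Joh2}; see also
\cite{FSS}). Multiplying an approximate identity by positive definite functions
that equal one on the diagonal is the pattern of Ruan's proof (compare
\cite[Lemma 3.4]{IS}). The averaging is the one used to prove the Markov--Kakutani
theorem. Inverting one variable to detect non-commutativity is the idea of
\cite{FR1} and \cite{Run}, and the operator estimate in Lemma \ref{four} is
Tsirelson's bound for the CHSH inequality (\cite{Cir}).

\section{Preliminaries}

Let $\A$ be a Banach algebra, let $\A\otimes^\gamma\A$ be its projective tensor
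square as a Banach space, and let $\Delta\colon\A\otimes^\gamma\A\to\A$ be the
multiplication map. Put $a\cdot(u\otimes v):=au\otimes v$ and
$(u\otimes v)\cdot a:=u\otimes va$.

\begin{definition}[\cite{Joh1}, \cite{Joh2}]
A bounded net $(d_\alpha)_\alpha$ in $\A\otimes^\gamma\A$ is an \emph{approximate
diagonal} if
\begin{equation}\label{diag}
 a\cdot d_\alpha-d_\alpha\cdot a\to0
 \quad\text{and}\quad a\,\Delta d_\alpha\to a \qquad(a\in\A).
\end{equation}
The \emph{amenability constant} $\AM_\A$ is the infimum of
$\sup_\alpha\|d_\alpha\|$ over all such nets, and is $\infty$ if there are none.
\end{definition}

Throughout, $G$ is a locally compact group with identity $e$, a fixed left Haar
measure, and left regular representation $\lambda$. All representations are
continuous and unitary. We recall the basic facts from \cite{Eym}.

The Fourier--Stieltjes algebra $B(G)$ consists of the coefficient functions
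$u=\langle\pi(\cdot)\xi,\eta\rangle$ of all representations $\pi$, and $\|u\|$ is
the least possible value of $\|\xi\|\|\eta\|$. It is a Banach algebra under
pointwise operations. The maps $u\mapsto\bar u$ and $u\mapsto\check u$, where
$\check u(x):=u(x^{-1})$, are isometries of it. For $f,g\in L^2(G)$, the function
\[
 [f,g](x):=\langle\lambda(x)f,\bar g\rangle=\int_G f(t)g(xt)\,dt
\]
has norm at most $\|f\|_2\|g\|_2$. The Fourier algebra $A(G)$ is the closed linear
span of these functions, and it suffices to take $f,g\in C_c(G)$. It is an ideal of
$B(G)$, it separates the points of $G$, it vanishes at no point, and its compactly
supported elements are dense.

We view the algebraic tensor products $A(G)\otimes A(G)$ and $B(G)\otimes B(G)$ as
algebras of functions on $G\times G$, and denote their projective norms by
$\nA{\cdot}$ and $\nB{\cdot}$. Both norms are submultiplicative. Since $A(G)$ is an
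ideal, we also have
\begin{equation}\label{module}
 \nA{vw}\le\nA{v}\nB{w}\qquad(v\in A(G)\otimes A(G),\ w\in B(G)\otimes B(G)).
\end{equation}

Finally, we use three classical theorems.
\begin{itemize}
\item (Gelfand--Raikov; see \cite[Chapter 3]{Fol}.) The irreducible representations
of $G$ separate its points.
\item (Hulanicki; see \cite[Appendix G]{BHV}.) If $\lambda$ weakly contains the
trivial representation, then $G$ is amenable.
\item (Leptin \cite{Lep}; see \cite[Section 2.7]{KL}.) If $G$ is amenable, then
$A(G)$ has an approximate identity consisting of compactly supported functions of
norm at most one.
\end{itemize}

\section{The upper bound for $\AM_{A(G)}$}

In the three lemmas of this section, we suppose that $n:=\deg(G)$ is finite.

Let $R(G)\subset B(G)$ be the set of coefficient functions of finite-dimensional
representations. Taking direct sums, tensor products, and conjugates of
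representations shows that $R(G)$ is a unital algebra closed under complex
conjugation. Let $\K$ be the set of all kernels
\[
 k_{\pi,\xi}(x,y):=\langle\pi(x)\xi,\pi(y)\xi\rangle\qquad(x,y\in G),
\]
where $\pi$ is a finite-dimensional representation, not necessarily irreducible,
and $\xi$ is a unit vector. Note that $1\in\K$, and that $k(x,x)=1$ for all
$k\in\K$ and $x\in G$.

\begin{lemma}\label{kernels}
The set $\K$ is convex and closed under multiplication. Each $k\in\K$ lies in
$B(G)\otimes B(G)$ and satisfies $\nB{k}\le n$.
\end{lemma}

\begin{proof}
The first claim follows from the identities
\[
 k_{\pi,\xi}\,k_{\rho,\eta}=k_{\pi\otimes\rho,\,\xi\otimes\eta},\qquad
 t\,k_{\pi,\xi}+(1-t)\,k_{\rho,\eta}
 =k_{\pi\oplus\rho,\,\sqrt t\,\xi\oplus\sqrt{1-t}\,\eta}\quad(0\le t\le1).
\]
A finite-dimensional representation is a direct sum of irreducible ones, so every
$k\in\K$ is a convex combination of kernels $k_{\pi,\xi}$ with $\pi\in\hat G$. For
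such $\pi$, choose an orthonormal basis $(\zeta_i)_i$ of its space, and put
$u_i:=\langle\pi(\cdot)\xi,\zeta_i\rangle$. Then $\|u_i\|\le1$ and
$k_{\pi,\xi}=\sum_i u_i\otimes\bar u_i$, whence
\begin{equation}\label{irred}
 \nB{k_{\pi,\xi}}\le\deg(\pi)\le n.
\end{equation}
This proves the second claim.
\end{proof}

In particular, a product of any number of kernels still has norm at most $n$. This
is what allows us to average.

\begin{lemma}\label{average}
For $r_1,\dots,r_m\in R(G)$ and $\epsilon>0$, there is $k\in\K$ such that
\[
 \nB{(r_j\otimes1-1\otimes r_j)k}<\epsilon\qquad(j=1,\dots,m).
\]
\end{lemma}

\begin{proof}
Set
\[
 J:=\Bigl\{w\in B(G)\otimes B(G):\inf_{k\in\K}\nB{wk}=0\Bigr\}.
\]
Finitely many $w_1,\dots,w_m\in J$ can be made small by a single kernel: if
$k_j\in\K$ and $\nB{w_jk_j}<\epsilon/n$ for each $j$, then $k:=k_1\cdots k_m$
satisfies $\nB{w_jk}<\epsilon$ for each $j$, by Lemma \ref{kernels}. Hence $J$ is
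closed under addition, and is therefore an ideal of $B(G)\otimes B(G)$. It remains
to show that $r\otimes1-1\otimes r\in J$ for every $r\in R(G)$.

For $k\in\K$ and $N\ge1$, the mean $\frac1N(1+k+\dots+k^{N-1})$ belongs to $\K$, and
\[
 \Bigl\|(k-1)\,\frac{1+k+\dots+k^{N-1}}{N}\Bigr\|_{B\otimes B}
 =\frac{\nB{k^N-1}}{N}\le\frac{2n}{N}.
\]
Thus $k-1\in J$. In other words, for each finite-dimensional $\pi$ and each unit
vector $\xi$, the function
\[
 (x,y)\mapsto\bigl\langle(\pi(y)^{-1}\pi(x)-I)\xi,\xi\bigr\rangle
\]
lies in $J$. By polarization, so does every entry of the matrix-valued function
$\pi(y)^{-1}\pi(x)-I$. Multiply this matrix on the left by $\pi(y)$, whose entries
lie in $1\otimes B(G)$. Since $J$ is an ideal, it contains every entry of
$\pi(x)-\pi(y)$. These entries span the functions $r\otimes1-1\otimes r$ with $r$ a
coefficient of $\pi$.
\end{proof}

The next lemma lets us pass from $R(G)$ to $A(G)$.

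\begin{lemma}\label{dense}
Let $a,u\in A(G)$, with $u$ compactly supported, and let $\epsilon>0$. Then there
is $r\in R(G)$ such that $\|(a-r)u\|<\epsilon$.
\end{lemma}

\begin{proof}
The functions $a\in A(G)$ for which $au$ lies in the closure of $R(G)u$ form a
closed subspace, so we may take $a=[f,g]$ with $f,g\in C_c(G)$. Let $\chi$ be the
indicator function of the compact set $L:=\supp(u)\supp(f)$. For
$h=\langle\pi(\cdot)\xi,\eta\rangle$ with $\pi$ finite-dimensional, the function
\[
 r(x):=\int_G f(t)h(xt)\,dt=\langle\pi(x)\pi(f)\xi,\eta\rangle
\]
belongs to $R(G)$. On $\supp(u)$, the functions $a-r$ and $[f,\chi(g-h)]$ agree, so
\[
 \|(a-r)u\|\le\|f\|_2\,\|\chi(g-h)\|_2\,\|u\|.
\]
As every $\pi\in\hat G$ is finite-dimensional, $R(G)$ separates points by the
Gelfand--Raikov theorem. By the Stone--Weierstrass theorem, $h\in R(G)$ can
therefore be chosen arbitrarily close to $g$, uniformly on $L$.
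\end{proof}

\begin{theorem}\label{upper}
Every locally compact group $G$ satisfies $\AM_{A(G)}\le\deg(G)$.
\end{theorem}

\begin{proof}
We may suppose that $n:=\deg(G)$ is finite.

First, $G$ is amenable. Indeed, any irreducible representation of the reduced
$C^*$-algebra of $G$ gives a $\pi\in\hat G$ weakly contained in $\lambda$. Since
$\pi$ is finite-dimensional, $\pi\otimes\bar\pi$ contains the trivial
representation. Moreover, $\pi\otimes\bar\pi$ is weakly contained in
$\lambda\otimes\bar\pi$, which is a multiple of $\lambda$ by Fell's absorption
principle (see \cite[Appendices E and F]{BHV}). So Hulanicki's theorem applies.

Now let $F\subset A(G)$ be finite, and let $\epsilon>0$. Leptin's theorem, Lemma
\ref{dense}, and Lemma \ref{average} provide, in this order, a compactly supported
$u\in A(G)$ with $\|u\|\le1$, functions $r_a\in R(G)$, and a kernel $k\in\K$ such
that, for all $a\in F$,
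\[
 \|au-a\|<\epsilon,\qquad\|(a-r_a)u\|<\epsilon,\qquad
 \nB{(r_a\otimes1-1\otimes r_a)k}<\epsilon.
\]
Define
\[
 d:=(u\otimes u)k\in A(G)\otimes A(G).
\]
By (\ref{module}) and Lemma \ref{kernels}, we have $\nA{d}\le n$. Since $k$ equals
one on the diagonal, $\Delta d=u^2$, so that $\|a\,\Delta d-a\|<2\epsilon$ for
$a\in F$. Finally,
\[
 a\cdot d-d\cdot a=(u\otimes u)(r_a\otimes1-1\otimes r_a)k
 +\bigl((a-r_a)u\otimes u-u\otimes(a-r_a)u\bigr)k,
\]
and (\ref{module}) yields $\nA{a\cdot d-d\cdot a}\le(1+2n)\epsilon$ for $a\in F$.
Indexed by the pairs $(F,\epsilon)$, the elements $d$ thus form an approximate
diagonal bounded by $n$.
\end{proof}

\section{Amenability constant one}

For $d\in A(G)\otimes^\gamma A(G)$ and $x,y\in G$, let $d(x,y)$ be the value at $d$
of the contractive functional $u\otimes v\mapsto u(x)v(y)$.

\begin{lemma}\label{four}
For all $d\in A(G)\otimes^\gamma A(G)$ and $x,y\in G$, we have
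\[
 |d(e,e)+d(x,x)+d(y,y)-d(xy,yx)|\le2\sqrt2\,\nA{d}.
\]
\end{lemma}

\begin{proof}
It suffices to treat $d=u\otimes v$ with $\|u\|=\|v\|=1$. Write $u$ and $\check v$
as coefficients of representations $\pi$ and $\rho$ with respect to unit vectors.
Tensoring these vectors gives unit vectors $\xi$ and $\eta$ such that
\[
 d(s,t)=\bigl\langle(\pi(s)\otimes\rho(t^{-1}))\xi,\eta\bigr\rangle\qquad(s,t\in G).
\]
The unitaries $U:=\pi(x)\otimes\rho(x^{-1})$ and $V:=\pi(y)\otimes\rho(y^{-1})$
satisfy $UV=\pi(xy)\otimes\rho((yx)^{-1})$. The quantity to be estimated is therefore
\[
 \bigl|\bigl\langle(I+V)\xi+U(I-V)\xi,\eta\bigr\rangle\bigr|
 \le\|\xi+V\xi\|+\|\xi-V\xi\|.
\]
The squares of the last two norms add up to $4$ by the parallelogram law, so the
norms themselves add up to at most $2\sqrt2$.
\end{proof}

\begin{theorem}\label{one}
For a locally compact group $G$, the following are equivalent:
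\begin{enumerate}
\item[\rm(i)] $G$ is abelian;
\item[\rm(ii)] $\AM_{A(G)}=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(d_\alpha)_\alpha$ be any approximate diagonal for $A(G)$. By (\ref{diag}),
\[
 (a(s)-a(t))\,d_\alpha(s,t)\to0\quad\text{and}\quad
 a(s)\,d_\alpha(s,s)\to a(s)\qquad(a\in A(G),\ s,t\in G).
\]
Hence $d_\alpha(s,t)$ tends to $1$ if $s=t$ and to $0$ otherwise. In particular,
$\AM_{A(G)}\ge1$ for every $G$.

If $G$ is abelian, then $\deg(G)=1$ by Schur's lemma, and Theorem \ref{upper} gives
(ii). If $G$ is not abelian, choose $x,y\in G$ with $xy\ne yx$. Applying Lemma
\ref{four} to $d_\alpha$ and passing to the limit, we get
$3\le2\sqrt2\,\sup_\alpha\nA{d_\alpha}$. Thus $\AM_{A(G)}\ge3/\sqrt8>1$.
\end{proof}

\begin{remark}
The constant $3/\sqrt8$ is not optimal. Forrest and Runde obtained $2/\sqrt3$ from
the theory of Schur multipliers (\cite{FR2}), and Choi obtained the sharp value
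$3/2$ from Plancherel theory (\cite[Theorem 1.6]{Cho}).
\end{remark}

\begin{remark}
We end with a by-product of (\ref{irred}), which plays no part in the proofs above.
For a discrete group $G$, let $\AD(G)\in[1,\infty]$ be the $B(G\times G)$-norm of
the indicator function of $\{(x,x^{-1}):x\in G\}$. Then $\AD(G)\le\AM_{A(G)}$, and
$\AD(G)$ is finite only if $G$ is almost abelian (\cite[Lemma 3.1 and Proposition
3.2]{Run}). We claim that $\AM_{A(G)}=\AD(G)$, which is the discrete case of
\cite[Conjecture 1.2]{CG}.

By \cite[Corollary 1.4]{CG}, it is enough to consider countable $G$. We may also
suppose that $G$ is almost abelian, so that $G$ is amenable and $\deg(G)<\infty$.
Let $\nu$ be the Plancherel measure, normalized so that
$\int_{\hat G}\Tr\pi(x)\,d\nu(\pi)=\delta_e(x)$. By \cite[Theorem 1.5]{Cho}, we have
$\AD(G)=\int_{\hat G}\deg(\pi)^2\,d\nu(\pi)$. As $u$ runs through a finitely
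supported approximate identity for $A(G)$ bounded by one, the elements
$d_u:=\sum_x u(x)^2\,\delta_x\otimes\delta_x$ satisfy (\ref{diag}), and
\[
 d_u(x,y)=\int_{\hat G}u(x)u(y)\Tr\bigl(\pi(y)^{-1}\pi(x)\bigr)\,d\nu(\pi).
\]
For fixed $u$, the integrand takes its values in a finite-dimensional subspace of
$A(G)\otimes A(G)$. The trace is a sum of $\deg(\pi)$ kernels $k_{\pi,\zeta_i}$, so
the integrand has norm at most $\deg(\pi)^2$ by (\ref{module}) and (\ref{irred}).
Hence $\nA{d_u}\le\AD(G)$, and the claim follows.
\end{remark}

\renewcommand{\baselinestretch}{1.0}
\begin{thebibliography}{Joh2}\small

\bibitem[BHV]{BHV} B.\ Bekka, P.\ de la Harpe, and A.\ Valette, \emph{Kazhdan's
Property (T)}. Cambridge University Press, 2008.

\bibitem[Cho]{Cho} Y.\ Choi, An explicit minorant for the amenability constant of
the Fourier algebra. \emph{Int.\ Math.\ Res.\ Not.\ IMRN} (2023), 19390--19430.

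\bibitem[CG]{CG} Y.\ Choi and M.\ Ghandehari, On amenability constants of Fourier
algebras: new bounds and new examples. arXiv:2507.05243, version of February 2026.

\bibitem[Cir]{Cir} B.\ S.\ Cirel'son (Tsirelson), Quantum generalizations of Bell's
inequality. \emph{Lett.\ Math.\ Phys.}\ \textbf{4} (1980), 93--100.

\bibitem[Eym]{Eym} P.\ Eymard, L'alg\`ebre de Fourier d'un groupe localement
compact. \emph{Bull.\ Soc.\ Math.\ France} \textbf{92} (1964), 181--236.

\bibitem[Fol]{Fol} G.\ B.\ Folland, \emph{A Course in Abstract Harmonic Analysis}.
CRC Press, 1995.

\bibitem[FR1]{FR1} B.\ E.\ Forrest and V.\ Runde, Amenability and weak amenability
of the Fourier algebra. \emph{Math.\ Z.}\ \textbf{250} (2005), 731--744.

\bibitem[FR2]{FR2} B.\ E.\ Forrest and V.\ Runde, Norm one idempotent
$cb$-multipliers with applications to the Fourier algebra in the $cb$-multiplier
norm. \emph{Canad.\ Math.\ Bull.}\ \textbf{54} (2011), 654--662.

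\bibitem[FSS]{FSS} B.\ E.\ Forrest, E.\ Samei, and N.\ Spronk, Convolutions on
compact groups and Fourier algebras of coset spaces. \emph{Studia Math.}\
\textbf{196} (2010), 223--249.

\bibitem[IS]{IS} M.\ Ilie and N.\ Spronk, Completely bounded homomorphisms of the
Fourier algebras. \emph{J.\ Funct.\ Anal.}\ \textbf{225} (2005), 480--499.

\bibitem[Joh1]{Joh1} B.\ E.\ Johnson, Approximate diagonals and cohomology of
certain annihilator Banach algebras. \emph{Amer.\ J.\ Math.}\ \textbf{94} (1972),
685--698.

\bibitem[Joh2]{Joh2} B.\ E.\ Johnson, Non-amenability of the Fourier algebra of a
compact group. \emph{J.\ London Math.\ Soc.}\ (2) \textbf{50} (1994), 361--374.

\bibitem[KL]{KL} E.\ Kaniuth and A.\ T.-M.\ Lau, \emph{Fourier and
Fourier--Stieltjes Algebras on Locally Compact Groups}. American Mathematical
Society, 2018.

\bibitem[LLW]{LLW} A.\ T.-M.\ Lau, R.\ J.\ Loy, and G.\ A.\ Willis, Amenability of
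Banach and $C^*$-algebras on locally compact groups. \emph{Studia Math.}\
\textbf{119} (1996), 161--178.

\bibitem[Lep]{Lep} H.\ Leptin, Sur l'alg\`ebre de Fourier d'un groupe localement
compact. \emph{C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ A} \textbf{266} (1968), 1180--1182.

\bibitem[Rua]{Rua} Z.-J.\ Ruan, The operator amenability of $A(G)$. \emph{Amer.\
J.\ Math.}\ \textbf{117} (1995), 1449--1474.

\bibitem[Run]{Run} V.\ Runde, The amenability constant of the Fourier algebra.
\emph{Proc.\ Amer.\ Math.\ Soc.}\ \textbf{134} (2006), 1473--1481.

\end{thebibliography}
\end{document}
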